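\documentclass[pra,preprint,fleqn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ri}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal convergence of variational Bose-Hubbard dynamics in a basis of SU($M$) coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many SU($M$) coherent states are needed to follow the Bose-Hubbard dynamics of $S$ initially condensed bosons on $M$ sites, at fixed time and fixed mean field coupling $US$. We prove that the variational equations of Qiao and Grossmann [Phys. Rev. A {\bf 103}, 042209 (2021)], with a regularization that vanishes with the tolerance, reach the norm error $\eps$ with $O(\min\{S,\ln(1/\eps)\}^{M-1})$ basis functions. The number of propagated parameters thus stays bounded as $S\to\infty$, on any lattice and under any one-body driving. Conversely, if all $M-1$ Bogoliubov modes are squeezed, no superposition of SU($M$) coherent states does better by more than a constant factor, for any $S$ and any $\eps\le1/2$. This condition holds at all but isolated times for every initial state studied by those authors.
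\end{abstract}

\maketitle

\section{Introduction}

The coherent states of the group SU($M$), or generalized coherent states (GCS) \cite{Pere}, place all $S$ bosons of an $M$-mode system in one orbital. They underlie the number conserving mean field and phase space theories of the Bose-Hubbard (BH) model \cite{BP08,TWK08}. Correlations are included by superposing $N$ of them. Grigolo, Viscondi and de Aguiar guided such a basis along classical trajectories \cite{GVA16}, and interfering mean field trajectories have recently been used for the dimer \cite{TG26}. Qiao and Grossmann determined both the coefficients and the orbitals variationally \cite{QG21}. For $M=6$ and $S=20$ they found converged populations with 3500 complex parameters, against 53130 Fock amplitudes. Their evidence is numerical, and they left open whether the favorable scaling persists.

Rigorous estimates exist for other expansions. Transcribed to the lattice, the variance bound of Carusotto, Castin and Dalibard for stochastic Hartree states \cite{CCD01} gives the error $\eps$ at time $t$ with about $e^{USt}\eps^{-2}$ GCS, where $U>0$ is the on-site interaction. Guseynov, Holmes and Angrisani propagate Glauber states with error guarantees \cite{GHA26}; their general bound grows like the mode occupation raised to the number of Kerr gates. Lower bounds on the number of Glauber states, for single-mode states and for Fock states and their finite superpositions, are given in \cite{CC26,RS26}.

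In parallel, the fluctuations around a condensate have been analyzed \cite{Hepp,LNS15} and made the basis of numerical methods \cite{HLP26}. Ginzburg, Rademacher and De Palma showed that the number of excitations keeps an exponential tail \cite{GRP26}. If few-excitation states are expanded in coherent states \cite{MA23}, this yields the existence of expansions of size polynomial in $\ln(1/\eps)$. It does not show that the variational equations find one, or that a much smaller one is impossible. Regularized variational equations have been analyzed by Feischl, Lasser, Lubich and Nick \cite{FLLN}. Their general a priori bound takes the approximation power of the tangent spaces as an input and grows exponentially with a Lipschitz constant, which here would be of order $S$.

We settle both points by proving that the variational method needs
\be
\label{eq:law}
N\asymp\min\{S,\ln(1/\eps)\}^{M-1}
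\ee
basis functions and that no GCS expansion needs fewer. Here $\asymp$ means equality up to factors independent of $S$ and $\eps$, at fixed $M$, $US$ and time. The upper bound is unconditional. The lower bound assumes that one matrix of the linearized mean field flow is invertible.

Section II introduces the model and a finite grid of GCS, and Sec. III the regularized equations of motion. In Sec. IV we prove the two halves of Eq.~(\ref{eq:law}) and apply them to the systems of \cite{QG21}. Section V concludes. The auxiliary statements are proved in the appendices.

\section{Bose-Hubbard model and local completeness of SU($M$) coherent states}

We first remove the mean field motion from the Hamiltonian and then construct a grid that resolves the remaining fluctuations.

\subsection{Bose-Hubbard model in the frame of the condensate}

Let $M\ge2$, $d=M-1$ and
\be
\hat H=\sum_{i,j=1}^M h_{ij}(t)\hat a_i^\dag\hat a_j+\frac U2\sum_{j=1}^M\hat n_j(\hat n_j-1),
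\ee
where $h(t)$ is any continuous Hermitian matrix. For a unit vector $\xi\in\mathbb C^M$ the GCS is
\be
|\xi\rangle=\frac1{\sqrt{S!}}\Big(\sum_j\xi_j\hat a_j^\dag\Big)^S|0\rangle=\xi^{\otimes S}.
\ee
The exact state $\Psi(t)$, $0\le t\le T$, starts from a GCS $|e_0\rangle$. We complete $e_0$ to an orthonormal basis $e_0,\dots,e_d$, which identifies $e_0^\perp$ with $\mathbb C^d$. The unit vector of site $j$ is $\delta_j$, and
\be
g=US,\qquad \tau=|g|T .
\ee

The Gross-Pitaevskii solution is $\phi(t)=W(t)e_0$, where the unitary matrix $W$ obeys
\be
\ri\dot W=h_\phi W,\qquad W(0)=1,\qquad h_\phi=h+g\,{\rm diag}(|\phi_j|^2).
\ee
Completing the square gives
\be
\hat H=\sum_{i,j}(h_\phi)_{ij}\hat a_i^\dag\hat a_j+\frac U2\sum_j(\hat n_j-S|\phi_j|^2)^2-E,
\qquad E=\frac g2\Big(1+S\sum_j|\phi_j|^4\Big).
\ee
We pass to the moving frame by $\Psi=\exp(\ri\int_0^tE\,\rd t')\,W^{\otimes S}\psi$. Then
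\be
\label{eq:G}
\ri\dot\psi=G\psi,\qquad G=\frac g{2S}\sum_{j=1}^M\Big(\sum_{i=1}^So_j^{(i)}\Big)^2,\qquad
o_j=W^\dag\delta_j\delta_j^\dag W-|\phi_j|^2 ,
\ee
where $o_j^{(i)}$ acts on particle $i$. Note that $\|o_j\|\le1$ and $e_0^\dag o_je_0=0$.

On $(\mathbb C^M)^{\otimes S}$ let $\cN$ count the particles outside $e_0$, and let $P_n$ project onto $\cN=n$. We call an operator $X$ {\it of type} $\gamma$ if $P_mXP_n=0$ for $|m-n|>2$ and $\|P_mXP_n\|\le\gamma\sqrt{(m+1)(n+1)}$ otherwise. Summing over the five bands gives, with a numerical constant $C$,
\be
\label{eq:type}
\|e^{\beta\cN}X\chi\|\le C\gamma\|(\cN+1)e^{\beta\cN}\chi\|,\qquad 0\le\beta\le1 .
\ee

\begin{lemma}
\label{lem:tail}
$G$ is of type $\gamma=3M|g|/2$. Let $\beta_0=e^{-22\gamma T}$, and let $X(t)$ be continuous and of type $\gamma\beta_0$, but not necessarily Hermitian. The solution of $\ri\dot\chi=(G+X)\chi$ with $\chi(0)=|e_0\rangle$ satisfies $\|e^{\beta_0\cN}\chi(t)\|\le e$ for $0\le t\le T$.
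\end{lemma}

For $X=0$ this is a version of the estimate of \cite{GRP26}. The lower bound requires $X\ne0$, and a proof is given in Appendix \ref{app:tail}.

\subsection{Finite grid of generalized coherent states}

We measure distances between orbitals, modulo phases, by the metric
\be
\varrho(\xi,\xi')=\|\xi\xi^\dag-\xi'\xi'^\dag\|=\sqrt{1-|\xi^\dag\xi'|^2}.
\ee
For $L\ge1$ consider the cap $\mathcal C_L=\{\xi:S\varrho(\xi,e_0)^2\le L\}$. Our grid is any maximal set $\xi_1=e_0,\xi_2,\dots,\xi_N$ in $\mathcal C_L$ with mutual distances at least $1/(20\sqrt S)$. By maximality, every point of the cap lies within this distance of the grid.

A ball of radius $\varrho\le1$ has normalized volume $\varrho^{2d}$. The open balls of radius $1/(40\sqrt S)$ around the grid points are disjoint, so that
\be
\label{eq:count}
N\le\big(41^2\min\{S,L\}\big)^d .
\ee
The scale $S^{-1/2}$ is consistent with the observation in \cite{QG21} that the spacing had to be halved on going from 50 to 200 particles.

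The grid points will move during the propagation. We therefore need a completeness statement that depends only on a covering property, as do sampling theorems for Glauber states \cite{SW92}.

\begin{lemma}
\label{lem:grid}
Let $0<\beta\le1$ and $L\ge4/\beta^2$. Suppose that every point of $\mathcal C_L$ lies within $1/(10\sqrt S)$ of one of $\xi_1,\dots,\xi_N$. Then every $S$-boson vector $f$ satisfies
\be
\|e^{-\beta\cN}f\|\le(2/\beta)^d\max\Big\{2\max_k|\langle\xi_k|f\rangle|,\;e^{-\beta^2L/8}\|f\|\Big\}.
\ee
\end{lemma}

Thus a vector that is almost orthogonal to the grid is almost orthogonal to all states with few excitations. The proof is in Appendix \ref{app:grid}.

\section{Regularized formulation of the variational dynamics}

The Ansatz of \cite{QG21} is
\be
\label{eq:ansatz}
\Psi_N(t)=\sum_{k=1}^NA_k(t)|\xi_k(t)\rangle .
\ee
We start it on the above grid with $A(0)=(1,0,\dots,0)$ and write the velocities as
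\be
\label{eq:vel}
\dot A_k=\ri EA_k+\alpha_k,\qquad \dot\xi_k=-\ri h_\phi\xi_k+v_k,\qquad \xi_k^\dag v_k=0 .
\ee
The last condition keeps $\xi_k$ normalized. It does not restrict $\dot\Psi_N$, because a component of $v_k$ along $\xi_k$ can be absorbed in $\alpha_k$. At each time, $(\alpha,v)$ is the minimizer in
\be
\label{eq:min}
\Delta^2=\min_{\alpha,v}\Big\{\|\dot\Psi_N+\ri\hat H\Psi_N\|^2+\lambda^2\sum_k|\alpha_k|^2+\kappa^2S\sum_k|v_k|^2\Big\}.
\ee
For $\lambda=\kappa=0$ this is the variational principle of \cite{QG21} in McLachlan's form. Its linear system can be singular, and regularization was found necessary there too. The penalties are of the Tikhonov type \cite{Rich15,FLLN}, but they act only on deviations from the mean field motion. They add a positive diagonal matrix to a Gram matrix of size $MN$, whose entries follow from $\langle\xi|\xi'\rangle=(\xi^\dag\xi')^S$. The exact state does not enter.

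For $\lambda,\kappa>0$ the minimizer is unique, smooth in $(A,\xi)$ and continuous in $t$. Comparison with $\alpha=v=0$ bounds $|\alpha|$ by a multiple of $|A|$, where $|\cdot|$ is the Euclidean norm. Hence Eqs.~(\ref{eq:vel}) and (\ref{eq:min}) have a unique solution on $[0,T]$.

We transform $\Psi_N$ to $\psi_N$ in the moving frame and keep the names of the parameters. Then $\dot A=\alpha$, $\dot\xi_k=v_k$, and the residual is $r=\dot\psi_N+\ri G\psi_N$. Varying $\alpha_k$ in Eq.~(\ref{eq:min}) gives
\be
\label{eq:normal}
\langle\xi_k|r\rangle=-\lambda^2\alpha_k .
\ee
Rescaling all of $(\alpha,v)$ by a real factor shows that the two penalties add up to $-{\rm Re}\langle r|\dot\psi_N\rangle$. Therefore
\be
\label{eq:value}
\Delta^2={\rm Re}\langle r|\ri G\psi_N\rangle .
\ee

\section{Analytical results}

We first bound the error of the variational solution and then compare its multiplicity with the smallest possible one.

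\subsection{Convergence of the variational dynamics}

\begin{theorem}
\label{th:upper}
There is $c_M>0$, depending only on $M$, such that the following holds with $\Gamma=e^{c_M(1+\tau)}$ for all $S$, $h$ and $e_0$. If $0<\lambda\le1/e$, $L\ge\Gamma\ln(1/\lambda)$ and $\kappa\ge\Gamma L^2\lambda$, then
\be
\label{eq:err}
\max_{0\le t\le T}\|\Psi_N(t)-\Psi(t)\|\le\Gamma L\lambda .
\ee
In particular, for $0<\eps\le1/2$ take $\lambda=(\eps/3\Gamma^3)^2$, $L=\Gamma\ln(1/\lambda)$ and any $\kappa\ge\eps$. Then the error is at most $\eps$, and with $c_M'$ depending only on $M$,
\be
\label{eq:upper}
N\le41^{2d}\min\big\{S,\;e^{c_M'(1+\tau)}\ln(1/\eps)\big\}^{d}.
\ee
\end{theorem}

\begin{proof}
For $g=0$ we have $G=0$ and the solution is exact. Otherwise we rescale time so that $|g|=1$ and $T=\tau$, which leaves $\lambda$ and $\kappa$ unchanged. In this proof $C$ denotes numbers bounded by $e^{c(1+\tau)}$ with $c$ depending only on $M$. They do not depend on $\Gamma$, which is fixed last.

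Put $\beta=\beta_0/2$, so that $1/\beta\le C$. Lemma \ref{lem:tail} and Eq.~(\ref{eq:type}) give
\be
\label{eq:exact}
\|e^{\beta\cN}\psi\|+\|e^{\beta\cN}G\psi\|\le C .
\ee
Let $[0,t_*]\subset[0,T]$ be the largest interval on which, in the moving frame, every $\xi_k$ stays within $1/(20\sqrt S)$ of its initial position. We work on this interval, where the covering hypothesis of Lemma \ref{lem:grid} holds.

If $\Gamma\ge8/\beta^2$, then $L\ge4/\beta^2$ and $e^{-\beta^2L/8}\le\lambda$. Moreover $\|r\|\le\Delta$, and Eq.~(\ref{eq:normal}) gives $|\langle\xi_k|r\rangle|\le\lambda\Delta$. Lemma \ref{lem:grid} with $f=r$ and Eq.~(\ref{eq:exact}) then yield
\be
\label{eq:orth}
|\langle\psi|r\rangle|+|\langle G\psi|r\rangle|\le C\lambda\Delta .
\ee
We set
\be
\chi=\psi_N-\psi,\qquad \cE^2=\|\chi\|^2+\lambda^2|A|^2+\lambda^2 .
\ee
We have $\dot\chi=-\ri G\chi+r$, and $\langle\psi_N|r\rangle=-\lambda^2A^\dag\dot A$ by Eq.~(\ref{eq:normal}). The terms with $\dot A$ therefore cancel in the derivative of $\cE^2$, leaving
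\be
\label{eq:energy}
\cE\dot\cE=-{\rm Re}\langle\psi|r\rangle\le C\lambda\Delta .
\ee
Inserting $\psi_N=\psi+\chi$ in Eq.~(\ref{eq:value}) and using Eq.~(\ref{eq:orth}), we also get
\be
\label{eq:defect}
\Delta\le C\lambda+\|G\chi\| .
\ee

It remains to bound $G\chi$ without a factor of $S$. Since $S\varrho(\xi_k,e_0)^2\le2L$ and $e^{2\beta}-1\le7\beta$,
\be
\|e^{\beta\cN}|\xi_k\rangle\|=\big[1+(e^{2\beta}-1)\varrho(\xi_k,e_0)^2\big]^{S/2}\le e^{7\beta L}.
\ee
Hence $\|e^{\beta\cN}\chi\|\le C+\sqrt N|A|e^{7\beta L}$. For any $K>0$ and $n\ge0$ we have
\be
n+1\le K+(2/\beta)\,e^{-\beta K/2}e^{\beta(n+1)} .
\ee
We choose $K=14L+(2/\beta)\ln(\sqrt N/\lambda)$, which is at most $CL$ by Eq.~(\ref{eq:count}). Equation (\ref{eq:type}) then gives
\be
\|G\chi\|\le C\|(\cN+1)\chi\|\le C\big(L\|\chi\|+\lambda+\lambda|A|\big)\le CL\cE .
\ee

By Eq.~(\ref{eq:defect}), $\Delta\le CL\cE$, and Eq.~(\ref{eq:energy}) becomes $\dot\cE\le CL\lambda$. As $\cE(0)=\sqrt2\lambda$, we obtain
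\be
\cE\le CL\lambda,\qquad \Delta\le CL^2\lambda\qquad\text{on }[0,t_*].
\ee
The speed of $\xi_k$ in the metric $\varrho$ is $|v_k|\le\Delta/(\kappa\sqrt S)$. Its displacement is therefore at most $C/(\Gamma\sqrt S)$. For $c_M$ large enough this is below $1/(40\sqrt S)$, and continuity forces $t_*=T$. This proves Eq.~(\ref{eq:err}).

For the stated choice of parameters, $\lambda\ln^2(1/\lambda)\le3\sqrt\lambda$ gives $\Gamma L\lambda\le\Gamma L^2\lambda\le\eps$. Equation (\ref{eq:upper}) follows from Eq.~(\ref{eq:count}).
\end{proof}

The Fock dimension $\binom{S+d}{d}$ is at least $S^d/d!$, whereas Eq.~(\ref{eq:upper}) is bounded in $S$. A saving by a power of $S$ remains if $\eps$ is any fixed inverse power of $S$ and $\tau$ is a sufficiently small multiple of $\ln S$.

\subsection{The minimal multiplicity}

Let $N_{\min}$ be the least $N$ for which some vector of the form (\ref{eq:ansatz}) lies within $\eps$ of $\Psi(t)$. The coefficients and orbitals are now arbitrary.

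The lower bound is expressed through the Bogoliubov equations, that is, the complexified linearization of the Gross-Pitaevskii equation. With $u_j=o_je_0\in\mathbb C^d$ they read, in the moving frame,
\be
\label{eq:bog}
\ri\dot\eta=g\sum_jb_ju_j,\qquad \ri\dot\zeta=-g\sum_jb_ju_j^*,\qquad b_j=u_j^\dag\eta+u_j^T\zeta .
\ee
The solution with $\eta(0)=0$ and $\zeta(0)=p$ defines $d\times d$ matrices by $\eta(t)=B(t)p$ and $\zeta(t)=\Pi(t)p$. The derivative of $|\zeta|^2-|\eta|^2$ is $2\,{\rm Re}\,(\ri g\sum_j|b_j|^2)=0$. Hence $\Pi$ is invertible, and
\be
\label{eq:Z}
Z=B\,\Pi^{-1}\qquad\text{obeys}\qquad 1-Z^\dag Z=(\Pi\,\Pi^\dag)^{-1}.
\ee
The rank of $B$ is the number of squeezed modes.

\begin{theorem}
\label{th:lower}
Fix $h$, $e_0$, $g$ and $t$, and let $\nu={\rm rank}\,B(t)$. There is $c>0$ such that
\be
\label{eq:lower}
N_{\min}\ge c\,\min\{S,\ln(1/\eps)\}^{\nu}\qquad\text{for all }S\ge1\text{ and }0<\eps<1 .
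\ee
Furthermore, at fixed $\eps$,
\be
\label{eq:lyap}
\liminf_{S\to\infty}N_{\min}\ge(1-\eps^2)\,2^{-d}\,|\det\Pi(t)| .
\ee
\end{theorem}

The Bogoliubov approximation is not accurate enough to prove Eq.~(\ref{eq:lower}). Its error is a power of $1/S$, while $\eps$ may be exponentially small in $S$. We use an exact representation instead.

Divide the particles into groups of sizes $S_1=\lfloor S/2\rfloor$ and $S_2=S-S_1$, and put $s_\mu=S_\mu/S$. For $x,y\in\mathbb C^d$ define
\be
\ell_x=e_0^\dag+\sum_{i=1}^dx_ie_i^\dag,\qquad F(x,y)=\big(\ell_x^{\otimes S_1}\otimes\ell_y^{\otimes S_2}\big)\psi(t).
\ee
From here on, constants may depend on $h$, $e_0$, $g$ and $t$, but not on $S$ or $\eps$.

\begin{lemma}
\label{lem:wkb}
There are $S_0$, $a_0>0$, $C$ and a neighborhood of the origin, all independent of $S$, such that $F=\cA\,e^{S\sigma}$ in this neighborhood for $S\ge S_0$. The function $\sigma$ is holomorphic, $|\sigma|\le C$, and
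\begin{align}
&\sigma(x,y)=\tfrac12(s_1x+s_2y)^TZ(s_1x+s_2y)+O\big((|x|+|y|)^3\big),\qquad Z=Z^T,\\
&a_0\le|\cA(0,0)|\le1,\qquad|\cA(x,y)-\cA(0,0)|\le C(|x|+|y|).
\end{align}
If each group is described by the occupations of $e_1,\dots,e_d$, then as $S\to\infty$ the state $\psi(t)$ converges in norm, up to phases, to the normalized state with Bargmann function proportional to $\exp[(x+y)^TZ(x+y)/4]$.
\end{lemma}

The proof is in Appendix \ref{app:wkb}. The last statement is the familiar Bogoliubov limit \cite{LNS15}.

\begin{proof}[Proof of Theorem \ref{th:lower}]
Replacing $\psi(t)$ by a sum of $N$ GCS turns $F$ into a sum of $N$ products of a function of $x$ and a function of $y$. Every matrix of values of such a function has rank at most $N$. Rank arguments of this kind are also used in \cite{CC26,RS26}. We construct a large matrix of values of $F$ that stays invertible under the perturbation. The choice of points is modeled on the good contours of analytic microlocal analysis \cite{Sj82}.

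Let $S\ge S_0$, and shrink the neighborhood so that $a_0/2\le|\cA|\le2$. By Cauchy's estimates, the derivatives of $\sigma$ are then bounded uniformly in $S$. Put
\be
\tilde\sigma(x,y)=\sigma(x,y)-\sigma(x,0)-\sigma(0,y),\qquad \Phi_y(x)={\rm Re}\,\tilde\sigma(x,y)-\tfrac12|x|^2 .
\ee
Since $\tilde\sigma(x,0)=0$, the $x$ derivatives of $\tilde\sigma$ are $O(|y|)$. For small $y$, the real Hessian of $\Phi_y$ is thus at most $-1/2$ on a fixed ball. The critical point equation $x=(\partial_x\tilde\sigma)^*$ has a unique solution $x(y)$ there by the contraction principle, and
\be
\label{eq:concave}
\Phi_y(x)\le\Phi_y(x(y))-\tfrac14|x-x(y)|^2 .
\ee
Implicit differentiation gives $\rd x=(s_1s_2Z\,\rd y)^*+O(|y|\,|\rd y|)$. We restrict $y$ to a complex subspace of dimension $\nu$ on which $Z$ is injective. For some $r_1>0$ and $|y|,|y'|\le r_1$ we then have $|x(y)|\le C|y|$ and $|x(y)-x(y')|\ge c|y-y'|$.

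In this subspace take a cubic lattice through the origin with spacing $D/\sqrt S$. For $0<K\le r_1^2S$, let $y_1,\dots,y_n$ be its points with $S|y|^2\le K$, and put $x_j=x(y_j)$. Define
\be
\mathsf M_{ij}=e^{-S[\sigma(x_i,0)+|x_i|^2/2]}\,F(x_i,y_j)\,e^{-S[\sigma(0,y_j)+\Phi_{y_j}(x_j)]}.
\ee
Then $|\mathsf M_{ij}|=|\cA(x_i,y_j)|\exp\{S[\Phi_{y_j}(x_i)-\Phi_{y_j}(x_j)]\}$, and Eq.~(\ref{eq:concave}) gives
\be
|\mathsf M_{jj}|\ge a_0/2,\qquad|\mathsf M_{ij}|\le2\,e^{-c^2S|y_i-y_j|^2/4}.
\ee
We fix $D$, independently of $S$ and $K$, so large that $\sum_{i\ne j}|\mathsf M_{ij}|\le a_0/4$ for every $j$. Counting lattice points gives $c'K^\nu\le n\le C(1+K)^\nu$.

The row factors, the column factors and the norms of the functionals $\ell_{x_i}^{\otimes S_1}\otimes\ell_{y_j}^{\otimes S_2}$ are all at most $e^{CK}$. Changing $\psi(t)$ by $\eps$ in norm therefore changes each column of $\mathsf M$, in the sum of moduli, by at most $n\eps e^{3CK}\le C_1\eps e^{C_1K}$. We choose
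\be
K=\min\{r_1^2S,\;\ln(1/\eps)/(2C_1)\}.
\ee
For $\eps<\eps_0=(a_0/4C_1)^2$ the perturbed matrix is still strictly diagonally dominant. It has rank $n$, so $N_{\min}\ge n\ge c'K^\nu$. If $S<S_0$ or $\eps\ge\eps_0$, the minimum in Eq.~(\ref{eq:lower}) is bounded and $N_{\min}\ge1$ suffices. This proves Eq.~(\ref{eq:lower}).

For Eq.~(\ref{eq:lyap}), let $q_S$ be the largest eigenvalue of the reduced density matrix of the first group. A sum of $N$ GCS has Schmidt rank at most $N$, so $N_{\min}q_S\ge1-\eps^2$. Write the singular values of $Z$ as $\tanh\theta_i$. By the Takagi factorization of $Z$, the limit state of Lemma \ref{lem:wkb} consists of $d$ squeezed vacua with parameters $\theta_i$, each divided by a balanced beam splitter.

One output of such a splitter has quadrature variances $(1+e^{\pm2\theta_i})/2$ in vacuum units. Its symplectic eigenvalue is $\cosh\theta_i$, so the largest eigenvalue of its density matrix is $2/(1+\cosh\theta_i)$. Thus $1/q_S\to\prod_i(1+\cosh\theta_i)/2$. Finally, $\prod_i\cosh\theta_i=|\det\Pi|$ by Eq.~(\ref{eq:Z}).
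\end{proof}

\subsection{The dimer and longer chains}

The two theorems match when $B(t)$ is invertible. The following criterion is proved in Appendix \ref{app:short}.

\begin{proposition}
\label{prop}
Let $g\ne0$ and let $h(t)$ be real analytic. Assume one of the following.

(i) The orbital $e_0$ vanishes on no site.

(ii) The lattice is an open chain with arbitrary on-site energies and real hopping $h_{j,j+1}=-J(t)$, where $J(0)\ne0$, and $e_0$ is nonzero exactly on the sites $1,\dots,l$ for some $l$.

Then $\det B(t)\ne0$ except at isolated times.
\end{proposition}

This covers the driven dimer and the chains with $M=3$, $4$ and $6$ of \cite{QG21}, with all the initial orbitals used there. Outside isolated times, the multiplicity $N$ of Theorem \ref{th:upper} therefore satisfies
\be
c\min\{S,\ln(1/\eps)\}^{M-1}\le N_{\min}\le N\le C\min\{S,\ln(1/\eps)\}^{M-1}
\ee
for all $S\ge1$ and $0<\eps\le1/2$, which is Eq.~(\ref{eq:law}). In particular, the required number of GCS is a vanishing fraction of the Fock dimension as $S\to\infty$ if and only if $\ln(1/\eps)=o(S)$.

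The exponential dependence on $\tau$ in Eq.~(\ref{eq:upper}) cannot be removed in general. For the undriven symmetric dimer with $e_0=(1,1)/\sqrt2$ one has $u_{1,2}=\pm e^{2\ri Jt}/2$. At $g=-4J$, Eq.~(\ref{eq:bog}) gives $|\Pi(t)|=\cosh(gt/2)$, so the bound (\ref{eq:lyap}) grows exponentially. This reflects the known connection between classical instability and entanglement growth \cite{BHY18,LP20}.

Nor is there a logarithmic bound uniform in $M$. For $S=2$, $h=0$ and uniform $e_0$, the wavefunction is an $M\times M$ matrix with $M-1$ singular values equal to $|e^{-\ri Ut}-1|/M$. For $M=2N+2$, any $N$ GCS leave a squared error of at least $|e^{-\ri Ut}-1|^2/(4N+4)$. Among bounds independent of $M$, the power $\eps^{-2}$ of \cite{CCD01} is thus the best possible.

\section{Conclusions and Outlook}

We have proved that regularized variational GCS dynamics converges to the exact BH dynamics uniformly in the particle number. When all Bogoliubov modes are squeezed, it uses the smallest possible number of basis functions up to a factor independent of $S$ and $\eps$. The saving observed in \cite{QG21} thus becomes arbitrarily large as $S$ grows at fixed $M$, $US$, time and accuracy.

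Our constants are far from optimal and do not predict the basis sizes found numerically at $S=20$. The analysis is continuous in time and does not treat time stepping or rounding errors. It requires positive regularization, although both parameters may vanish with $\eps$. Theorem \ref{th:upper} also allows arbitrarily large $\kappa$, so the free motion of the orbitals relative to the condensate frame can improve only the constant in Eq.~(\ref{eq:law}). The size of that gain, and the required multiplicity for $\tau\gg\ln S$, remain to be determined.

\begin{appendix}

\section{Propagation of the number of excitations}
\label{app:tail}

Let $Y=\sum_iy_i^{(i)}$ with $\|y_i\|\le1$ and $e_0^\dag y_ie_0=0$. The matrices $y_i$ need not be equal or Hermitian. Decompose the range of $P_n$ according to the set of $n$ particles that are excited.

The part of $Y$ that conserves $\cN$ acts only on the excited particles and has norm at most $n$. The raising part connects each set to its $S-n$ supersets by blocks of norm at most one, and each superset is reached from $n+1$ sets. By the Schur test its norm is at most $\sqrt{(n+1)(S-n)}$. The lowering part is treated by taking adjoints. Hence
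\be
\|P_mYP_n\|\le\sqrt{S(\min\{m,n\}+1)},\qquad P_mYP_n=0\quad\text{for }|m-n|>1 .
\ee
For two such operators at most three intermediate values of $\cN$ contribute to a block of the product, so
\be
\label{eq:YY}
YY'/S\quad\text{is of type }3 .
\ee
With Eq.~(\ref{eq:G}) this gives the first statement of Lemma \ref{lem:tail}.

For the second, put $\beta(t)=e^{-22\gamma t}\in[\beta_0,1]$ and $f=e^{\beta(\cN+1)}\chi$. Then
\be
\frac12\frac{\rd}{\rd t}\|f\|^2=\dot\beta\langle f|\cN+1|f\rangle+{\rm Im}\sum_{m,n}e^{\beta(m-n)}\langle f|P_m(G+X)P_n|f\rangle .
\ee
Because $G$ is Hermitian, only the part $\sinh\beta(m-n)$ of the exponential contributes to its term. We apply the Cauchy-Schwarz inequality to each band and use $2(\sinh\beta+\sinh2\beta)\le10\beta$ and $\sum_{|k|\le2}e^{\beta k}\le12$. The right-hand side is then at most
\be
(\dot\beta+10\gamma\beta+12\gamma\beta_0)\langle f|\cN+1|f\rangle\le0 .
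\ee
Since $\|f(0)\|=e$, the lemma follows.

\section{Local completeness of the grid}
\label{app:grid}

We use coordinates in the basis $e_0,\dots,e_d$. Let $b=\beta^2/2$ and $m=\lfloor bS\rfloor$. The function $P(\xi)=\langle f|\xi^{\otimes S}\rangle(e_0^\dag\xi)^m$ is a homogeneous polynomial of degree at most $2S$. Assume $f\ne0$, and let $|P|$ attain its maximum $Q$ over the unit sphere at $\xi_*$.

Suppose first that $\xi_*\in\mathcal C_L$. Up to a phase, some $\xi_k$ equals $(\xi_*+z_0u)/\sqrt{1+z_0^2}$, with a unit vector $u\perp\xi_*$ and $0\le z_0\le1/(9\sqrt S)$. The polynomial $p(z)=P(\xi_*+zu)/P(\xi_*)$ has $p(0)=1$, and $|p(z)|\le(1+|z|^2)^S\le e$ for $|z|\le1/\sqrt S$. The Schwarz lemma gives $|p(z_0)-1|\le(1+e)/9$. Therefore
\be
|\langle f|\xi_k\rangle|\ge|P(\xi_k)|\ge\Big(1-\frac{1+e}9\Big)e^{-1/81}Q\ge\frac Q2 .
\ee
If $\xi_*\notin\mathcal C_L$, then $S>L\ge2/b$, so that $m\ge bS/2$ and
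\be
Q\le(1-L/S)^{m/2}\|f\|\le e^{-\beta^2L/8}\|f\| .
\ee
In both cases $Q$ is bounded by the maximum in Lemma \ref{lem:grid}.

It remains to show that $\|e^{-\beta\cN}f\|\le(2/\beta)^dQ$. Monomials are orthogonal for the normalized measure on the sphere, with $\int|\xi^{\mathbf n}|^2\rd\xi=d!\,\mathbf n!/(|\mathbf n|+d)!$. We expand $f$ in Fock states and integrate the inequality $|P|^2|e_0^\dag\xi|^{2m}\le Q^2|e_0^\dag\xi|^{2m}$. The result is
\be
\sum_{n=0}^Sw_n\|P_nf\|^2\le Q^2\prod_{j=1}^d\frac{S+2m+j}{m+j},\qquad w_n=\prod_{i=0}^{n-1}\frac{S-i}{S+2m-i}.
\ee
Each factor in the product over $j$ is at most $2+1/b\le4/\beta^2$. The factors of $1/w_n$ increase with $i$, so
\be
\frac1{w_n}\le\Big(\frac1{w_S}\Big)^{n/S}=\binom{S+2m}{S}^{n/S}\le e^{2n\sqrt{2m/S}}\le e^{2\beta n}.
\ee
Here we used $\binom{S+2m}{S}=\sum_k\binom Sk\binom{2m}k\le\sum_k(2mS)^k/k!^2\le e^{2\sqrt{2mS}}$. This proves Lemma \ref{lem:grid}.

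\section{Complex trajectory form of the exact amplitude}
\label{app:wkb}

Complex mean field trajectories are familiar from semiclassical coherent state propagators \cite{VA11,Tom18}. We use them here for an exact change of frame. Let $S\ge2$, and write $x_1=x$ and $x_2=y$.

{\it The trajectory.} For small $p_1,p_2\in\mathbb C^d$ put $p=s_1p_1+s_2p_2$, and solve on $[0,t]$
\be
\label{eq:V}
\ri\dot V=g\sum_jb_jo_jV,\qquad V(0)=1,\qquad b_j=\ell_pV^{-1}o_jVe_0 .
\ee
For $p=0$ the solution is $V=1$. It therefore exists for small $p$, is holomorphic in $p$, and equals $1+O(|p|)$. To first order, $Ve_0=e_0+\eta$ and $\ell_pV^{-1}=\ell_\zeta$, where $\eta$ and $\zeta$ solve Eq.~(\ref{eq:bog}).

Define $x_\mu$ by requiring $\ell_{x_\mu}$ to be proportional to $\ell_{p_\mu}V(t)^{-1}$, that is,
\be
\label{eq:bc}
\ell_{x_\mu}V(t)=\big(\ell_{x_\mu}V(t)e_0\big)\,\ell_{p_\mu}.
\ee
To first order $x_\mu=p_\mu+(\Pi-1)p$, so $x_1-x_2=p_1-p_2$ and $s_1x_1+s_2x_2=\Pi p$. Since $\Pi$ is invertible, $(p_1,p_2)$ is a holomorphic function of $(x_1,x_2)$ near the origin. The particle number enters only through $s_1$, which lies in the compact interval $[1/3,1/2]$. All neighborhoods and bounds can thus be chosen independently of $S$.

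{\it The exponent.} We set
\be
\label{eq:sigma}
\sigma=\sum_\mu s_\mu\ln\big(\ell_{x_\mu}V(t)e_0\big)+\frac{\ri g}2\int_0^t\sum_jb_j^2\,\rd t' ,
\ee
with the principal logarithm, so that $\sigma(0,0)=0$. Regard the $b_j$ for a moment as free functions that determine $V$ through the first equation in (\ref{eq:V}). Then $\delta V(t)=-\ri gV(t)\int_0^t\sum_j\delta b_jV^{-1}o_jV\rd t'$. At fixed $x_\mu$, Eq.~(\ref{eq:bc}) gives
\be
\delta\sigma=-\ri g\int_0^t\sum_j\delta b_j\big(\ell_pV^{-1}o_jVe_0-b_j\big)\rd t'=0
\ee
on our trajectory. Only the explicit dependence on $x_\mu$ contributes to the gradient, and
\be
\frac{\partial\sigma}{\partial x_{\mu i}}=s_\mu\frac{e_i^\dag V(t)e_0}{\ell_{x_\mu}V(t)e_0}
=s_\mu\big[Z(s_1x_1+s_2x_2)\big]_i+O(|x_1|^2+|x_2|^2).
\ee
This proves that $Z$ is symmetric and gives the stated expansion of $\sigma$.

{\it The prefactor.} The matrices $R_\mu=1+e_0(\ell_{p_\mu}-e_0^\dag)$ are invertible and satisfy $R_\mu e_0=e_0$ and $e_0^\dag R_\mu=\ell_{p_\mu}$. Define $\chi$ on $[0,t]$ by
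\be
\psi(t')=\exp\Big(\frac{\ri gS}2\int_0^{t'}\sum_jb_j^2\Big)\,V(t')^{\otimes S}\big(R_1^{\otimes S_1}\otimes R_2^{\otimes S_2}\big)^{-1}\chi(t') .
\ee
Then $\chi(0)=|e_0\rangle$, and Eqs.~(\ref{eq:bc}) and (\ref{eq:sigma}) give exactly
\be
F=\cA\,e^{S\sigma},\qquad \cA=\langle e_0|\chi(t)\rangle .
\ee
In Eq.~(\ref{eq:G}) write $O_j=\sum_io_j^{(i)}$ and $O_j^2=(O_j-Sb_j)^2+2Sb_jO_j-S^2b_j^2$. The last two terms are cancelled by the derivatives of $V^{\otimes S}$ and of the exponential. Since $\ell_p=s_1\ell_{p_1}+s_2\ell_{p_2}$, there remains $\ri\dot\chi=G'\chi$, where $G'$ arises from $G$ by replacing $o_j$, for the particles of group $\mu$, with
\be
R_\mu V^{-1}o_jVR_\mu^{-1}-\ell_{p_\mu}V^{-1}o_jVe_0 .
\ee
This matrix has zero expectation value in $e_0$ and differs from $o_j$ by $O(|x|+|y|)$. By Eq.~(\ref{eq:YY}) and the identity $Y'^2-Y^2=(Y'-Y)Y'+Y(Y'-Y)$, the operator $X=G'-G$ is of type $C|g|(|x|+|y|)$.

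Lemma \ref{lem:tail} with $T=t$ therefore applies in a neighborhood independent of $S$. As $G$ generates a unitary evolution, Duhamel's formula and Eq.~(\ref{eq:type}) give
\be
|\cA(x,y)-\cA(0,0)|\le\|\chi(t)-\psi(t)\|\le\int_0^t\|X\chi\|\,\rd t'\le C(|x|+|y|).
\ee
Also $|\cA(0,0)|=|\langle e_0|\psi(t)\rangle|\le1$.

{\it The limit of large $S$.} The estimates so far imply, uniformly on bounded sets,
\be
F\big(x/\sqrt{S_1},y/\sqrt{S_2}\big)=\cA(0,0)\,e^{(x+y)^TZ(x+y)/4}+o(1).
\ee
Let $\psi_{\mathbf{nn}'}$ be the amplitude for the occupations $\mathbf n$ and $\mathbf n'$ of $e_1,\dots,e_d$ in the two groups. The coefficient of $x^{\mathbf n}y^{\mathbf n'}$ on the left is $\psi_{\mathbf{nn}'}/\sqrt{\mathbf n!\,\mathbf n'!}$ times a factor that tends to one.

Take any sequence $S\to\infty$ along which $\cA(0,0)$ converges. By Cauchy's formula every amplitude converges. Lemma \ref{lem:tail} bounds the tails uniformly, so the convergence holds in norm and the limit is a unit vector. Its Bargmann function is the above Gaussian times the limit of $\cA(0,0)$. That limit is therefore nonzero, and its modulus is fixed by normalization. This yields $a_0$, $S_0$ and the last statement of Lemma \ref{lem:wkb}.

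\section{Short time study of the Bogoliubov matrix}
\label{app:short}

Under the assumptions of Proposition \ref{prop}, $\det B(t)$ is real analytic. It suffices to show that it is nonzero for small $t>0$. Case (i) is included below as $l=M$, for which the form of $h$ is not used.

Put $J=J(0)$ and $k_i=\max\{i-l,0\}$. A basis of $e_0^\perp$, indexed by the sites $i\ne l$, is
\be
f_i=u_i(0)=\phi_i(0)\delta_i-|\phi_i(0)|^2e_0\quad(i<l),\qquad f_i=\phi_l(0)(\ri J)^{i-l}\delta_i\quad(i>l).
\ee
We claim that the coordinate of $u_j(t)$ along $f_i$ is $t^{k_i}[\Theta_{ij}+O(t)]$, with a real $d\times M$ matrix $\Theta$ of rank $d$.

For $i<l$ this follows from $\sum_ju_j=0$ and from $u_j(0)=0$ for $j>l$. Row $i$ has the entry $1$ in column $i$, the entry $-1$ in column $l$, and zeros elsewhere.

For $i>l$, the component of $u_j$ on site $i$ is $\phi_jW_{ji}^*$. On a chain,
\be
W_{ji}(t)=\frac{(\ri Jt)^{|i-j|}}{|i-j|!}+O(t^{|i-j|+1}),
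\ee
so this component is $O(t^{k_j+|i-j|})$. The exponent equals $k_i$ for $l\le j\le i$ and is larger otherwise. Hence
\be
\Theta_{ij}=\frac{(-1)^{i-j}}{(j-l)!\,(i-j)!}\quad\text{for }l\le j\le i,
\ee
and the other entries of the row vanish. Deleting column $l$ leaves a triangular matrix with nonzero diagonal, which proves the claim.

Let $\mathsf F$ be the invertible $d\times d$ matrix with columns $f_i$, and let $\mathsf D_t={\rm diag}(t^{k_i})$. For $0\le t'\le t$ the claim gives $|u_j(t')^Tp|\le C|\mathsf D_t\mathsf F^Tp|$. By Eq.~(\ref{eq:bog}), $\eta$ and $\zeta-p$ are bounded by $Ct\sup_{j,t'}|b_j(t')|$. For small $t$ it follows that
\be
b_j(t')=u_j(t')^Tp+O\big(t\,|\mathsf D_t\mathsf F^Tp|\big).
\ee
Integrating the equation for $\eta$, we obtain
\be
B(t)=-\ri gt\;\mathsf F\mathsf D_t\Big[\int_0^1\mathsf D_s\Theta\Theta^T\mathsf D_s\,\rd s+O(t)\Big]\mathsf D_t\mathsf F^T .
\ee
The integral is a real positive definite matrix. Hence $B(t)$ is invertible for small $t>0$.

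\end{appendix}

\end{document}
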